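\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bom}{\boldsymbol{\omega}}

\title{An elementary proof of $\Pi^0_4$ conservation\\ for Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

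\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Hou\'erou, Levy Patey and Yokoyama that every $\forall\Pi^0_4$ consequence of $\WKL_0+\RT^2_2$ is provable in $\RCA_0+\BSig_2$. It rests on a notion of largeness for which the pigeonhole principle and Ramsey's theorem each follow from a single induction. The only results quoted in the proof are the finite Ramsey theorem and the fact that semi-regular cuts yield models of $\WKL_0$. As a by-product, we obtain a linear bound for Ramsey's theorem for largeness$(T)$, improving the polynomial bound of Le Hou\'erou and Patey.
\bigskip

\textbf{MSC classes} Primary: 03B30, 03F30. Secondary: 05D10.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs is equivalent to none of the five main systems of Reverse Mathematics, and the search for its arithmetical consequences has occupied the subject for decades. Write $[X]^2$ for the set of two-element subsets of $X$. Given $f:[X]^2\to 2$, a set $H\subseteq X$ is \emph{$f$-homogeneous for color $i$} if every pair from $H$ receives color~$i$.

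\begin{statement}[Ramsey's theorem for pairs and two colors]
$\RT^2_2$: Each coloring $f:[\NN]^2\to 2$ has an infinite homogeneous set.
\end{statement}

Over $\RCA_0$, this statement implies the $\Sigma^0_2$ collection scheme $\BSig_2$ (Hirst~\cite{hirst}) but not $\Sigma^0_2$ induction (Chong, Slaman and Yang~\cite{csy}). Call a sentence $\forall\Pi^0_n$ if it is obtained from a $\Pi^0_n$ formula by universally quantifying a set variable. The $\forall\Pi^0_3$ consequences of $\RT^2_2$ were determined with the help of the $\alpha$-large sets of Ketonen and Solovay~\cite{ks}.

\begin{theorem}[Patey and Yokoyama~\cite{py}]\label{thm:py}
Every $\forall\Pi^0_3$ sentence provable in $\WKL_0+\RT^2_2$ is provable in $\RCA_0$.
\end{theorem}

Ko{\l}odziejczyk and Yokoyama~\cite{ky} later derived this from explicit finite bounds. The purpose of this article is to give a simple proof of the result at the next level, which is due to Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}.

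\begin{theorem}[Main theorem]\label{thm:main}
Every $\forall\Pi^0_4$ sentence provable in $\WKL_0+\RT^2_2$ is provable in $\RCA_0+\BSig_2$.
\end{theorem}

The original proof introduces $\bom^n$-largeness$(T)$, a version of $\alpha$-largeness which keeps track of a $\Pi^0_3$ sentence $T$. It then combines a generalized Parsons theorem, a notion of density, a forcing argument for the grouping principle and the Ketonen--Solovay theorem. Le Hou\'erou and Patey~\cite{lp} gave a second proof, with polynomial bounds. They modify largeness$(T)$ so as to make the pigeonhole principle cheaper, treat the Erd\H{o}s--Moser theorem and the Ascending Descending Sequence principle separately, and use a finite form of Milliken's tree theorem.

More recently, Hwang~\cite{hwang} proved that $\RCA_0+\RT^2_2$ is even $\Pi^1_1$ conservative over $\RCA_0+\BSig_2$. We neither use nor reprove this stronger result. We know it only through its statement in~\cite{patey}, and so cannot compare the two arguments.

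\subsection{A simpler notion of largeness}

An $\bom^{n+1}$-large set must contain as many $\bom^n$-large blocks as its \emph{own minimum}. This requirement goes up when one passes to a subset, so a partition theorem has to find a small element of the right color to put in front of the blocks, at every level of the recursion. We instead let the number of sub-blocks of a block be the \emph{maximum of the preceding block}, as in the iteration defining the fast-growing hierarchy. This requirement can only go down when blocks are shrunk or deleted. Homogeneous pieces found in separate blocks can therefore be glued together as they are, and Ramsey's theorem follows from a two-parameter induction in the style of Erd\H{o}s and Szekeres~\cite{es}. The argument involves no forcing, no decomposition of $\RT^2_2$ and no earlier conservation theorem, not even Theorem~\ref{thm:py}.

Several ideas are borrowed. The apartness relation, the use of $\BSig_2$ to produce large sets, and the plan of preserving $T$ in a Kirby--Paris cut~\cite{kp} all come from~\cite{lpy}. Making a coloring constant between blocks is the grouping idea of~\cite{py}, which was carried out by finite pigeonhole arguments in~\cite{ky}. The closest precedent for Proposition~\ref{prop:ramsey} is \cite[Section~5.2]{lpy}, where homogeneous subsets of the blocks of a grouping are also glued inductively.

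\subsection{Prerequisites}

We write $\omega$ for the standard integers and $\NN$ for the integers of the theory under consideration. For a coloring of pairs, both $f(x,y)$ and $f(y,x)$ stand for $f(\{x,y\})$. Two classical facts are used without proof.

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{es}]\label{thm:es}
Every $2$-coloring of the pairs of a set of size $4^k$ has a homogeneous set of size $k+1$.
\end{theorem}

The usual proof goes through in $\RCA_0$. Next, let $M$ be a model of $\mathsf{I}\Sigma_1$. A subset of $M$ is \emph{$M$-finite} if it is coded by an element of $M$. A \emph{proper cut} is a non-empty initial segment $I\subsetneq M$ closed under successor. It is \emph{semi-regular} if $E\cap I$ is bounded in $I$ whenever $E$ is $M$-finite and $|E|\in I$. Let $\Cod(M/I)=\{E\cap I : E \text{ is $M$-finite}\}$.

\begin{theorem}[{Kirby and Paris~\cite{kp}; see \cite[Section IX.3]{simpson}}]\label{thm:kp}
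If $I$ is a semi-regular proper cut of $M\models\mathsf{I}\Sigma_1$, then $I$ is closed under addition and multiplication, and $(I,\Cod(M/I))\models\WKL_0$.
\end{theorem}

\subsection{Structure of this paper}

Section~\ref{sec:large} defines large sets and shows that they exist. Section~\ref{sec:comb} proves the two partition properties, and Section~\ref{sec:cons} deduces the main theorem. The proof is complete at that point. Section~\ref{sec:linear} extracts a linear bound for largeness$(T)$.

\section{Largeness}\label{sec:large}

Fix a $\Sigma^0_0$ formula $\theta(x,y,z)$, which may contain a set parameter $P$ and a number parameter $p$, and let $T\equiv\forall x\exists y\forall z\,\theta(x,y,z)$. Put
\[ e(b)=2^{4^{b+1}}. \]
The following relation is the $T$-apartness of~\cite{lpy} together with a growth condition.

\begin{definition}\label{def:ll}
For non-empty finite sets $A$ and $B$, write $A\ll B$ if $e(\max A)<\min B$ and
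\begin{equation}\label{eq:apart}
\forall x<\max A\ \exists y<\min B\ \forall z<\max B\ \theta(x,y,z).
\end{equation}
\end{definition}

The relation $A\ll B$ survives if we lower $\max A$ or replace $B$ by a non-empty subset. In particular it is transitive, and passes to non-empty subsets on both sides.

\begin{definition}\label{def:large}
A finite set $X$ is
\begin{itemize}
\item \emph{$(0,k)$-large} if it is non-empty;
\item \emph{$(n+1,k)$-large} if it has non-empty subsets $X_0\ll X_1\ll\dots\ll X_k$ such that $X_j$ is $(n,\max X_{j-1})$-large for $1\le j\le k$.
\end{itemize}
\end{definition}

No largeness is asked of $X_0$. It is immediate that largeness is preserved by enlarging $X$ and by decreasing $k$.

\begin{remark}
In $\RCA_0$, the relation ``$X$ is $(n,k)$-large'' is $\Delta^0_1$: the table of all pairs $(Y,b)$ such that $Y\subseteq X$, $b\le\max(X\cup\{k\})$ and $Y$ is $(n,b)$-large is computed from $P$ by primitive recursion on $n$. Hence the inductions in Sections~\ref{sec:comb} and~\ref{sec:linear} are on $\Pi^0_1$ formulas, and are available in $\RCA_0$. Whenever a subset of a finite set is chosen there, we take the one with least code.
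\end{remark}

The next proposition is the only place where $\BSig_2$ is used.

\begin{proposition}\label{prop:exist}
For each $n\in\omega$, $\RCA_0+\BSig_2+T$ proves that for all $k$ and $a$ there is an $(n,k)$-large set $X$ with $\min X>a$.
\end{proposition}

\begin{proof}
We use external induction on $n$. For $n=0$, take $\{a+1\}$. Assume the statement for $n$, and fix $a$. We show by $\Sigma^0_1$ induction on $k$ that there is a sequence $\{a+1\}=X_0\ll\dots\ll X_k$ as in Definition~\ref{def:large}; its union is then $(n+1,k)$-large. Given such a sequence, let $b=\max X_k$. By $T$ and $\BSig_2$, there is $d>e(b)$ such that $\forall x<b\,\exists y<d\,\forall z\,\theta(x,y,z)$. By the statement for $n$, there is an $(n,b)$-large set $X_{k+1}$ with minimum above $d$. Then $X_k\ll X_{k+1}$.
\end{proof}

\section{Combinatorics of large sets}\label{sec:comb}

Throughout this section we reason in $\RCA_0$. Both partition properties are proved by splitting a set into blocks, applying the induction hypothesis inside the blocks, and gluing the results. We first isolate these two operations.

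\begin{lemma}[Splitting]\label{lem:split}
Every $(n+1,2\ell)$-large set has non-empty subsets $X_0\ll\dots\ll X_\ell$ such that $X_j$ is $(n,e(\max X_{j-1}))$-large for $1\le j\le\ell$.
\end{lemma}

\begin{proof}
Let $W_0\ll\dots\ll W_{2\ell}$ witness largeness, and put $X_j=W_{2j}$. For $j\ge1$, this set is $(n,\max W_{2j-1})$-large, and $\max W_{2j-1}>e(\max X_{j-1})$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $X_0\ll\dots\ll X_\ell$, and let $J\subseteq\{0,\dots,\ell\}$ have size $k+1$. For $j\in J$, let $H_j\subseteq X_j$ be non-empty, and $(n,\max X_{j-1})$-large if $j\ge1$. Then $\bigcup_{j\in J}H_j$ is $(n+1,k)$-large.
\end{lemma}

\begin{proof}
If $i<j$ are in $J$, then $H_i\ll H_j$ and $\max H_i\le\max X_{j-1}$, so $H_j$ is $(n,\max H_i)$-large.
\end{proof}

The pigeonhole principle now holds with no loss in the first parameter.

\begin{lemma}\label{lem:php}
If $X$ is $(n,2ck)$-large and $c\le\min X$, then every $g:X\to c$ is constant on some $(n,k)$-large subset of $X$.
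\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, any singleton will do. Let $X$ be $(n+1,2ck)$-large. Split it into $X_0\ll\dots\ll X_{ck}$ by Lemma~\ref{lem:split}, and put $b_j=\max X_{j-1}$ for $j\ge1$. As $c\le b_j$, we have $2cb_j\le e(b_j)$. So by the induction hypothesis, $g$ is constant on some $(n,b_j)$-large set $H_j\subseteq X_j$. Let $H_0=\{\min X_0\}$. Among the $ck+1$ sets $H_j$, some $k+1$ have the same color, and their union is $(n+1,k)$-large by Lemma~\ref{lem:glue}.
\end{proof}

We come to the combinatorial core of the proof.

\begin{proposition}\label{prop:ramsey}
Let $X$ be $(n_0+n_1,\,2\cdot4^k)$-large with $k\le\min X$, and let $f:[X]^2\to2$. Then for some $i<2$, $X$ has an $(n_i,k)$-large subset which is $f$-homogeneous for color $i$.
\end{proposition}

\begin{proof}
We use induction on $n=n_0+n_1$. If $n_0=0$ or $n_1=0$, any singleton will do, so assume both are positive. Let $\ell=4^k$, and split $X$ into $X_0\ll\dots\ll X_\ell$ by Lemma~\ref{lem:split}. For $j\ge1$, put $b_j=\max X_{j-1}$. Thus $b_j\ge k$, and $X_j$ is $(n-1,e(b_j))$-large.

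We first make $f$ constant between blocks. For $j=\ell,\ell-1,\dots,1$ in this order, we choose a set $Y_j\subseteq X_j$, with minimum $y_j$, as follows. Let
\[ F_j=X_0\cup\dots\cup X_{j-1}\cup\{y_{j+1},\dots,y_\ell\}, \]
and color each $y\in X_j$ by the tuple $(f(x,y))_{x\in F_j}$. This uses at most $c=2^{|F_j|}$ colors, where $|F_j|\le b_j+\ell\le b_j+4^{b_j}$. Hence
\[ 2c\cdot(2\cdot4^{b_j})\ \le\ 2^{4^{b_j}+3b_j+2}\ \le\ e(b_j)\ <\ \min X_j, \]
and Lemma~\ref{lem:php} gives an $(n-1,\,2\cdot4^{b_j})$-large set $Y_j\subseteq X_j$ on which the tuple is constant. Now let $1\le i<j\le\ell$, $x\in Y_i$ and $y\in Y_j$. Since $x\in F_j$ and $y_j\in F_i$,
\begin{equation}\label{eq:group}
f(x,y)=f(x,y_j)=f(y_i,y_j).
\end{equation}

By Theorem~\ref{thm:es}, there is $J\subseteq\{1,\dots,\ell\}$ of size $k+1$ such that $\{y_j:j\in J\}$ is $f$-homogeneous. By symmetry, we may assume that its color is $0$. For each $j\in J$, apply the induction hypothesis to $Y_j$, with the pair $(n_0-1,n_1)$ and with $b_j\le\min Y_j$ in place of $k$. There are two cases.
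\begin{itemize}
\item Some $Y_j$ has an $(n_1,b_j)$-large subset homogeneous for color $1$. As $b_j\ge k$, this subset is as required.
\item Each $Y_j$ with $j\in J$ has an $(n_0-1,b_j)$-large subset $H_j$ homogeneous for color $0$. Then $\bigcup_{j\in J}H_j$ is homogeneous for color $0$ by~\eqref{eq:group}, and is $(n_0,k)$-large by Lemma~\ref{lem:glue}. \qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:step}
If $X$ is $(2n+1,1)$-large and $\min X\ge8$, then every $f:[X]^2\to2$ has an $(n,1)$-large homogeneous set $H\subseteq X$ such that $\{\min X\}\ll H$.
\end{corollary}

\begin{proof}
There are subsets $A\ll B$ of $X$ such that $B$ is $(2n,\max A)$-large, hence $(2n,8)$-large. Apply Proposition~\ref{prop:ramsey} to $B$, with $n_0=n_1=n$ and $k=1$.
\end{proof}

\section{$\forall\Pi^0_4$ conservation of $\RT^2_2$}\label{sec:cons}

It remains to iterate Corollary~\ref{cor:step} in a non-standard model. This one kind of step takes care of $\WKL_0$, $\RT^2_2$ and $T$ together.

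\begin{mainagain}
Every $\forall\Pi^0_4$ sentence provable in $\WKL_0+\RT^2_2$ is provable in $\RCA_0+\BSig_2$.
\end{mainagain}

\begin{proof}
A $\forall\Pi^0_4$ sentence can be written $\forall P\,\forall p\,\neg T$, with $T$ as in Section~\ref{sec:large}. Suppose it is not provable in $\RCA_0+\BSig_2$. By completeness and compactness, there is a countable model $\M=(M,S)$ of $\RCA_0+\BSig_2$, with $M$ non-standard, in which $T$ holds for some $P\in S$ and $p\in M$. We build a model of $\WKL_0+\RT^2_2+\exists P\,\exists p\,T$.

\medskip
\textbf{Construction.} By Proposition~\ref{prop:exist}, for every $c\in\omega$, $\M$ contains a $(2^c-1,1)$-large set with minimum above $p+8$. By $\Sigma^0_1$ overspill, it contains such a set $Z_0$ for some non-standard $c$. Let $(f_s)_{s\in\omega}$ list the $M$-finite colorings $[Z_0]^2\to2$. Applying Corollary~\ref{cor:step} repeatedly in $\M$, we get $M$-finite sets $Z_0\supseteq Z_1\supseteq\cdots$ such that, writing $a_s=\min Z_s$, for all $s\in\omega$,
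\[ Z_s\text{ is $(2^{c-s}-1,1)$-large},\qquad Z_{s+1}\text{ is $f_s$-homogeneous},\qquad \{a_s\}\ll Z_{s+1}. \]
Let $I=\{x\in M: x<a_s\text{ for some }s\in\omega\}$. The sequence $(a_s)$ is strictly increasing, and $a_t\in Z_s$ for $t\ge s$. So $I$ is a proper cut containing $p$, and for every $s$, the set $Z_s\cap I$ is unbounded in $I$ and $\max Z_s$ lies above $I$. Let $\mathcal{I}=(I,\Cod(M/I))$.

\medskip
\textbf{Verification of $\WKL_0$.} First note that $|Z_s|>a_s$. Indeed, $Z_s$ is $(n+2,1)$-large for some $n\in M$, so it has an $(n+1,a_s)$-large subset, which contains $a_s+1$ disjoint non-empty sets.

Let $E$ be $M$-finite with $|E|\in I$. Give a pair $x<y$ from $Z_0$ the color $1$ if $E$ meets $[x,y)$, and the color $0$ otherwise. For large enough $s$, the set $Z_s$ is homogeneous for this coloring and $a_s>|E|$. Consecutive elements of $Z_s$ then determine more than $|E|$ disjoint intervals $[x,y)$, so the color of $Z_s$ is $0$. Thus $E$ misses $[a_s,\max Z_s)$, and $E\cap I$ is bounded by $a_s$. So $I$ is semi-regular, and $\mathcal{I}\models\WKL_0$ by Theorem~\ref{thm:kp}.

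\medskip
\textbf{Verification of $\RT^2_2$.} Let $f:[I]^2\to2$ belong to $\Cod(M/I)$. There is an $M$-finite set $E$ such that, for $x<y$ in $I$, $f(x,y)=1$ if and only if $\langle x,y\rangle\in E$. The same condition defines an $M$-finite coloring of $[Z_0]^2$, say $f_s$. Then $Z_{s+1}\cap I$ belongs to $\Cod(M/I)$, is $f$-homogeneous, and is unbounded in $I$.

\medskip
\textbf{Verification of $T$.} The set $P\cap[0,\max Z_0]$ is $M$-finite, so $P\cap I\in\Cod(M/I)$. Let $x\in I$, say $x<a_s$. Since $\{a_s\}\ll Z_{s+1}$, there is $y<a_{s+1}$ such that $\M\models\theta(x,y,z)$ for all $z<\max Z_{s+1}$, and in particular for all $z\in I$. Now $y\in I$, and bounded formulas are absolute between $(M,P)$ and $(I,P\cap I)$. Hence $\mathcal{I}$ satisfies $T$ with the parameters $P\cap I$ and $p$.

\medskip
Therefore $\WKL_0+\RT^2_2$ does not prove $\forall P\,\forall p\,\neg T$.
\end{proof}

\section{A linear bound for largeness$(T)$}\label{sec:linear}

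We finally translate Corollary~\ref{cor:step} into the language of~\cite{lpy}. As there, all sets in this section have minimum at least $3$. Two sets $A,B$ with $\max A<\min B$ are \emph{$T$-apart} if \eqref{eq:apart} holds.

\begin{definition}[\cite{lpy}]
A finite set $X$ is \emph{$\bom^0$-large$(T)$} if it is non-empty. It is \emph{$\bom^{n+1}$-large$(T)$} if $X\setminus\{\min X\}$ contains $\min X$ successive, pairwise $T$-apart, $\bom^n$-large$(T)$ subsets.
\end{definition}

It is asked in \cite[Section~8]{lpy} whether an exponent polynomial in $n$ guarantees an $\bom^n$-large$(T)$ homogeneous set. Le Hou\'erou and Patey~\cite{lp} answered positively, by way of a quadratic bound for their variant of largeness. The following comparison yields a linear bound.

\begin{lemma}[$\RCA_0$]\label{lem:compare}\
\begin{enumerate}
\item[(1)] Every $(2n,1)$-large set $X$ is $\bom^n$-large$(T)$.
\item[(2)] Every $\bom^{n+3}$-large$(T)$ set $X$ with minimum $a$ has an $(n,a-1)$-large subset $Y$ with $\min Y>e(a)$.
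\end{enumerate}
\end{lemma}

\begin{proof}
Both items are proved by induction on $n$.

(1) The case $n=0$ is trivial. Let $X$ be $(2n+2,1)$-large, with minimum $a$. Then $X\setminus\{a\}$ is $(2n+1,a)$-large, so it has subsets $B_0\ll\dots\ll B_a$ such that $B_1,\dots,B_a$ are $(2n,1)$-large. These $a$ sets are pairwise $T$-apart, and are $\bom^n$-large$(T)$ by the induction hypothesis.

(2) Let $n=0$. An $\bom^1$-large$(T)$ set $F$ satisfies $\max F\ge2\min F$, so an $\bom^2$-large$(T)$ set $F$ satisfies $\max F\ge2^{\min F}$. As $a\ge3$, the set $X$ contains three successive $\bom^2$-large$(T)$ sets above $a$, and $2^a\ge2a+2$. Hence $\max X>2^{2^{2^a}}\ge e(a)$, and we take $Y=\{\max X\}$.

Now let $X$ be $\bom^{n+4}$-large$(T)$, with blocks $X_0,\dots,X_{a-1}$, and let $a_j=\min X_j$. By the induction hypothesis, there are $(n,a_j-1)$-large sets $Y_j\subseteq X_j$ with $\min Y_j>e(a_j)$. For $j\ge1$ we have $\max Y_{j-1}\le a_j-1$, so $Y_{j-1}\ll Y_j$ and $Y_j$ is $(n,\max Y_{j-1})$-large. Thus $Y=\bigcup_{j<a}Y_j$ is $(n+1,a-1)$-large, and $\min Y>e(a)$.
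\end{proof}

\begin{theorem}[$\RCA_0$]\label{thm:linear}
If $X$ is $\bom^{4n+4}$-large$(T)$, then every $f:[X]^2\to2$ has an $\bom^n$-large$(T)$ homogeneous set.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compare}(2), $X$ has a $(4n+1,1)$-large subset with minimum above $8$. Corollary~\ref{cor:step} gives a $(2n,1)$-large homogeneous set, which is $\bom^n$-large$(T)$ by Lemma~\ref{lem:compare}(1).
\end{proof}

By \cite[Section~7]{lpy}, the exponent $2n-1$ can be insufficient even for $2$-colorings of singletons. This leaves a gap in the leading coefficient.

\begin{question}
Can the exponent $4n+4$ in Theorem~\ref{thm:linear} be lowered to $Cn+O(1)$ for some $C<4$, uniformly in $T$?
\end{question}

\begin{thebibliography}{99}

\bibitem{csy}
C.~T. Chong, T.~A. Slaman and Y.~Yang.
The inductive strength of Ramsey's theorem for pairs.
\emph{Adv. Math.}, 308:121--141, 2017.

\bibitem{es}
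P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{hirst}
J.~L. Hirst.
\emph{Combinatorics in subsystems of second order arithmetic}.
PhD thesis, Pennsylvania State University, 1987.

\bibitem{hwang}
Hwang.
Work on the $\Pi^1_1$ conservation of $\RT^2_2$ over $\RCA_0+\BSig_2$, 2026. Cited after~\cite{patey}.

\bibitem{ks}
J.~Ketonen and R.~Solovay.
Rapidly growing Ramsey functions.
\emph{Ann. of Math. (2)}, 113:267--314, 1981.

\bibitem{kp}
L.~A.~S. Kirby and J.~B. Paris.
Initial segments of models of Peano's axioms.
In \emph{Set Theory and Hierarchy Theory V}, Lecture Notes in Math. 619, pages 211--226. Springer, 1977.

\bibitem{ky}
L.~A. Ko{\l}odziejczyk and K.~Yokoyama.
Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs.
\emph{Selecta Math. (N.S.)}, 26, 2020. arXiv:1807.00616.

\bibitem{lpy}
Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama.
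$\Pi^0_4$ conservation of Ramsey's theorem for pairs.
\emph{J. Lond. Math. Soc. (2)}, 113(1):e70419, 2026.
Section numbers refer to the corrected version, arXiv:2404.18974.

\bibitem{lp}
Q.~Le Hou\'erou and L.~Patey.
Largeness notions and polytime translation for $\forall\Sigma^0_3$-consequences of $\RT^2_2$.
arXiv:2602.11906, 2026.

\bibitem{patey}
L.~Patey.
The first-order part of the Ordered Variable Word theorem.
arXiv:2610.27643, 2026.

\bibitem{py}
L.~Patey and K.~Yokoyama.
The proof-theoretic strength of Ramsey's theorem for pairs and two colors.
\emph{Adv. Math.}, 330:1034--1070, 2018.

\bibitem{simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
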